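\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}
\newcommand{\RR}{\mathcal R}
\newcommand{\PP}{\mathcal P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theorem1}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{End-periodic Dirac operators without surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ruberman and Saveliev showed that the Dirac operator on an end-periodic
spin manifold of dimension at least $4$ can be made Fredholm exactly
when an invariant $\alpha$ vanishes. We give a direct analytic proof,
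in which surgery and positive scalar curvature are replaced by a
perturbation of the metric on a single ball. Their theorem also asserts
that the metrics in question are dense. We prove this in even
dimensions and show that it is false in every odd dimension.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a closed connected spin manifold of dimension $n\ge4$, and
let $f:X\to S^1=\R/2\pi\Z$ be a smooth map which is surjective on
fundamental groups. These data determine a connected infinite cyclic
cover $\tilde X$ and an invariant $\alpha(X)\in KO_n(S^1)$. Suppose
that a spin manifold $M$ coincides with one half of $\tilde X$ outside
a compact set. A metric $g$ on $X$ lifts to the end of $M$. We extend it
arbitrarily over the rest of $M$ and ask whether the resulting Dirac
operator $D(M,g):L^2_1\to L^2$ is Fredholm.

The main theorem of Ruberman and Saveliev \cite{RS} says that this is so
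for generic $g$ if and only if $\alpha(X)=0$. Here ``generic'' refers
to a set of metrics which is $C^1$--open and $C^k$--dense for all $k$.
We prove the following.

\begin{theorem1}\label{T1}
The metrics $g$ on $X$ for which $D(M,g)$ is Fredholm form a
$C^1$--open set, which is non-empty if and only if $\alpha(X)=0$. If
$n$ is even and $\alpha(X)=0$, this set is $C^\infty$--dense.
\end{theorem1}

As in \cite{RS}, this is a consequence of a statement on $X$. Write $df$
for the pull back of the volume form of $S^1$, set $D^c=D(X,g)+ic\,df$,
and let $\RR$ be the set of metrics with $\ker D^c=0$ for all $c\in\R$.

\begin{theorem1}\label{T2}
The set $\RR$ is $C^1$--open, and it is non-empty if and only if
$\alpha(X)=0$. If $n$ is even and $\alpha(X)=0$, then $\RR$ is
$C^\infty$--dense.
\end{theorem1}

These are Theorems 1 and 2 of \cite{RS}, except for density in odd
dimensions. That assertion cannot be proved, because it is false.

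\begin{theorem1}\label{T3}
For every odd $n\ge5$ there is a pair $(X,f)$ with $\alpha(X)=0$ such
that the complement of $\RR$ contains a non-empty $C^1$--open set.
\end{theorem1}

Density is inferred in \cite[Remark 3.2]{RS} from an analyticity
argument of Maier \cite{maier}. That argument applies to one operator at
a time. Along an analytic path of metrics $g_t$, the pairs $(t,c)$ with
$\ker D^c\ne0$ can form a curve which projects onto an interval of
values of $t$. Thus density needs a new argument in even dimensions as
well.

The existence proof in \cite{RS} adapts the surgery theorem of Ammann,
Dahl and Humbert \cite{ADH} to the family $D^c$. It then invokes the
Gromov--Lawson--Rosenberg conjecture for the group $\Z$ \cite{JS}, which
rests on the work of Stolz \cite{stolz}. The converse uses the real
Baum--Connes conjecture for $\Z$. We use none of these results. Besides
standard elliptic theory, we need the description of $\alpha$ as an
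index and the unique continuation theorem. The key observation is that a
rapid twisting of the metric has the effect of adding an arbitrary
$3$--form to the Dirac operator. This gives enough freedom to remove
harmonic spinors, and stretching a neck then disposes of the
parameter $c$.

Several ingredients have precedents. For closed manifolds, our Theorem
\ref{T:main} was proved by surgery in \cite{ADH,ADH2}. It is the proof
that appears to be new. Perturbative proofs using the first variation
formula of \cite{BG} were known in dimensions at most four; see
\cite{maier} and \cite{AD}. Our twisted metrics are a localized, high
frequency version of those with which Downes, Levitin and Vassiliev
\cite{DLV} move the zero eigenvalue on the $3$--torus, and they are
scaled like the spirals of Nash \cite{nash}. Hermann \cite{hermann}
combined Green's functions with unique continuation in another
genericity problem. Ann\'e, Carron and Post \cite{ACP} opened gaps in
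the spectrum of $D(\tilde X,g)$ by inserting a neck whose cross section
carries a metric from \cite{ADH}. Finally, Section \ref{S:nec} is the
Callias operator proof of a case of Roe's partitioned manifold theorem;
compare \cite{roe,bunke}.

\section{Reducing Theorem \ref{T1} to Theorem \ref{T2}}\label{S:taubes}
The identity $e^{-icu}De^{icu}=D+ic\,du$ has three consequences. The
operators $D^{c+1}$ and $D^c$ are conjugate. A homotopy of $f$ changes
$D^c$ by conjugation. Over an open set where $df$ is exact, $D^c$ is
conjugate to $D$.

Theorem \ref{T1} follows from Theorem \ref{T2} and a criterion of
Taubes \cite{T}, whose proof we recall. Let $\tilde f:\tilde X\to\R$ be
a lift of $f$.

\begin{lemma}\label{L:taubes}
If $g\in\RR$, then $D(\tilde X,g)$ is invertible and $D(M,g)$ is
Fredholm. If $g\notin\RR$, then $D(M,g)$ is not Fredholm.
\end{lemma}

\begin{proof}
Fourier series in the deck group identify $D(\tilde X,g)$ with the
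direct integral of the $D^c$ over $c\in[0,1]$. If $g\in\RR$, their
inverses are uniformly bounded, so $D(\tilde X,g)$ is invertible.
Patching its inverse with an interior parametrix shows that $D(M,g)$ is
Fredholm.

If $D^c\psi=0$ with $\psi\ne0$, then $e^{ic\tilde f}\psi$ is a harmonic
spinor of periodic length. Cutting it off to disjoint stretches of $j$
periods gives orthogonal spinors $\psi_j$ on $M$ with
$\|\psi_j\|\to\infty$ and $\|D\psi_j\|$ bounded. So $D(M,g)$ is not
Fredholm.
\end{proof}

\section{Perturbing the metric on a ball}\label{S:perturb}
Throughout this section, $(N,g)$ is a connected spin manifold of
dimension $m\ge3$, closed or with cylindrical ends, whose Dirac operator
$D$ is Fredholm.

\begin{theorem}\label{T:main}
Suppose that $D$ has index zero in $KO_m$, and that no sufficiently
$C^\infty$--small, compactly supported change of $g$ lowers
$\dim\ker D$. Then $\ker D=0$.
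\end{theorem}

We will deduce this from Proposition \ref{P:rigid}, which also yields
the density statement of Theorem \ref{T2}.

\subsection{Preliminaries}
We use the Clifford linear Dirac operator \cite[II.7]{LM}. It acts on
the real graded bundle $S$ with fiber $\Cl_m$, where $e_j^2=-1$ and
$e_j^*=-e_j$. Forms act on the left and $\Cl_m$ acts on the right. After
complexification, this operator is a sum of copies of the usual one, up
to sign. Invertibility is therefore unaffected, with or without
twisting.

Call an operator \emph{admissible} if it is real, odd, self-adjoint and
commutes with the right action. Admissible bundle maps will be called
\emph{potentials}. They are the left multiplications by sums of forms of
degrees $3,7,11,\ldots$ We need three standard facts.

\smallskip
\emph{The index} \cite[I.9, III.10, III.16]{LM}. The kernel of an
admissible Fredholm operator is a graded $\Cl_m$--module, and its class
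in $KO_m$ is the index. One may replace the kernel by the spectral
subspace of a small symmetric interval, and the index is invariant under
homotopy. The class of a graded module vanishes if and only if the
module extends to $\Cl_{m+1}$, that is, carries an admissible
involution. If $N$ is closed, the index of $D$ is $\alpha_m(N)$.

\emph{Unique continuation} \cite{aron}. A harmonic spinor on a connected
manifold which vanishes to infinite order at a point is zero.

\emph{The Green's operator}. Let $\Pi$ be the orthogonal projection onto
$\ker D$. Let $G$ be the inverse of $D$ on $(\ker D)^\perp$, extended by
zero. Then $G$ is admissible, and its integral kernel is smooth off the
diagonal. In normal coordinates at $x$,
\begin{equation}\label{E:green}
G(y,x)=\kappa\,|\xi|^{-m}\,\xi+o(|\xi|^{1-m}),\qquad \xi=y-x,
\end{equation}
with a real constant $\kappa\ne0$.

\smallskip
Fix a coordinate ball $B\subset N$ and an orthonormal frame $(e_j)$ over
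its closure. Over $B$, potentials and integral kernels of Clifford
linear operators become functions with values in $\Cl_m$ or its
complexification.

Let $a$ be an automorphism of $TN$ of determinant one, equal to the
identity outside a compact subset of $B$. We always take $a$ in a fixed
small $C^\infty$--open neighborhood of the identity. Declaring the frame
$v_j=ae_j$ orthonormal defines a metric $g_a$ with the same volume form
as $g$, and identifies the two spinor bundles. By the usual formula for
the spin connection, the Dirac operator of $g_a$ is
\begin{equation}\label{E:frame}
D_a=\sum_j e_j\Big(\p_{v_j}+\frac12\operatorname{div}v_j\Big)
+\frac18\sum_{i,j,k\ \mathrm{distinct}}g_a([v_i,v_j],v_k)\,e_ie_je_k .
\end{equation}

All the $D_a$ lie in the affine space $\PP$ of operators
$D+\sum Z_j\p_j+Z_0$, where the $Z_j$ are continuous forms of odd degree
which vanish outside $B$. We give $\PP$ the supremum norm of the
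coefficients, which dominates the operator norm $L^2_1\to L^2$. A smooth
function $\Phi$, defined near $D$ in $\PP$, is said to \emph{vanish on
metrics} if $\Phi(D_a)=0$ for all $a$.

\subsection{Twisting the metric}
\begin{lemma}\label{L:twist}
If $\Phi$ vanishes on metrics, then so does its directional derivative
$\p_A\Phi$, for every smooth $3$--form $A$ compactly supported in $B$.
\end{lemma}

\begin{proof}
Since any $g_a$ can play the role of $g$, it suffices to show that
$\p_A\Phi(D)=0$. Take three of the coordinate functions, the first
called $u$. Choose the frame so that $e_1,e_2,\pm e_3$ come from their
gradients by the Gram--Schmidt process. The forms
\[
A=\chi^2\,|du|\,e_1e_2e_3,\qquad \chi\in C^\infty_0(B),
\]
obtained in this way span all compactly supported $3$--forms, because
every function in $C_0^\infty(B)$ is a difference of two such squares.
So we may assume that $A$ is of this type.

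Let $\rho(t)$ be the endomorphism which kills $e_j$ for $j\ne2,3$ and
acts on the span of $e_2,e_3$ by the reflection
\[
\rho(t)=\begin{pmatrix}\cos t&\sin t\\ \sin t&-\cos t\end{pmatrix}.
\]
For $\lambda$ large and $s$ near zero, put $a=\exp(r\rho(\lambda u))$
with $r=s\lambda^{-1/2}\chi$. Then $a=1+O(\lambda^{-1/2})$ and
$v_1=e_1$, while $v_2,\ldots,v_m$ are tangent to the level sets of $u$.
Hence the phase $\lambda u$ is differentiated in \eqref{E:frame} only in
the brackets $[e_1,v_2]$ and $[e_1,v_3]$. Its contribution to
$g_a([v_1,v_j],v_k)=g(a^{-1}[e_1,ae_j],e_k)$ is
\[
\lambda\,|du|\;g\big((\cosh r\sinh r\;\rho'-\sinh^2r\;\rho\rho')\,e_j,\;e_k\big).
\]
Only the part skew in $j,k$ enters \eqref{E:frame}. Now $\rho'$ is
symmetric, and $\rho\rho'$ is the constant rotation $e_2\mapsto-e_3$,
$e_3\mapsto e_2$. Therefore
\[
D_a=D+\tfrac12\,\lambda\,|du|\sinh^2r\;e_1e_2e_3+O(\lambda^{-1/2})
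\]
in $\PP$, and the first two $s$--derivatives of the error at $s=0$ obey
the same bound. Thus $\p_sD_a\to0$ and $\p_s^2D_a\to A$ at $s=0$, as
$\lambda\to\infty$.

For fixed $\lambda$ we have $\Phi(D_a)=0$ for all small $s$.
Differentiating twice at $s=0$ and then letting $\lambda\to\infty$ gives
$\p_A\Phi(D)=0$.
\end{proof}

\subsection{Sums of roots}\label{S:roots}
We apply Lemma \ref{L:twist} to a function built from the family
$P+zE$, with $P\in\PP$ and $z\in\C$, and from a weight $\Theta$. There
are two cases.
\begin{itemize}
\item[(I)] $E$ is an admissible involution of $\ker D$, extended by zero
on $(\ker D)^\perp$, and $\Theta=1$.
\item[(II)] $N$ is closed of even dimension, $E=i\eta$ for a real
$1$--form $\eta$ vanishing on $B$, and $\Theta=i\omega$. Here $\omega$
is the chirality involution, which anticommutes with forms of odd
degree.
\end{itemize}

A \emph{root} of $P$ is a number $z$ for which $P+zE$ is not invertible.
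Fix a circle $\Gamma$ centered on the real axis and passing through no
root of $D$, and abbreviate $\frac1{2\pi i}\int_\Gamma dz$ to $\oint$.

For $P$ near $D$, put $G_z=(P+zE)^{-1}$. The spectral theory of the
compact operator $G_wE$, for $w\in\Gamma$, gives the following
\cite[III.6, VII.1]{kato}. The family $G_z$ is meromorphic, with
principal parts of finite rank. The residue of $G_zE$ at a root is a
projection, whose rank is the \emph{multiplicity} of the root. The sum
of these projections inside $\Gamma$ varies analytically with $P$, so
the total multiplicity is constant. Define
\[
F(P)=\Re\,\tr\,\Theta\oint z\,G_zE,\qquad T=\Re\,\Theta\oint G_z .
\]
Then $F$ is a smooth function. It is the real part of the sum of the
roots inside $\Gamma$, each weighted by the trace of $\Theta$ on the
range of its projection.

At $P=D_a$, the operator $T$ has finite rank and a smooth kernel. It is
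admissible because $G_z^*=G_{\bar z}$. At $P=D$ it also satisfies $DT=0$
over $B$. Indeed, in case (I) we have $G_z=G+z^{-1}E$, so that $T=E$ or
$T=0$. In case (II), $D\oint G_z=-E\oint zG_z$, and $E$ vanishes on $B$.

\begin{proposition}\label{P:rigid}
Suppose that $F$ vanishes on metrics. Then, at $P=D$, we have
$T(x,x)=0$ for all $x\in B$. If $m\ge4$, then $T(x,y)=0$ for all
$x,y\in B$.
\end{proposition}

\begin{proof}
For a potential $V$ compactly supported in $B$, we have
$\p_VG_z=-G_zVG_z$. Also $G_zEG_z=-\p_zG_z$. Integration by parts gives
\begin{equation}\label{E:var}
\p_VF=-\Re\,\tr\,V\Theta\oint G_z,\qquad
\p_A\p_VF=\Re\,\tr\,V\Theta\oint G_zAG_z .
\end{equation}
Cyclic permutation under the trace is allowed here, since every term of
a residue has a factor of finite rank. At $P=D_a$, the first formula
reads $\p_VF=-\int\tr V(x)T(x,x)$.

Call a constant potential $V\in\Cl_m$ \emph{invisible} if
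$\tr VT(x,x)=0$ for all $x\in B$ and all $P=D_a$. Equivalently,
$\p_{\chi V}F$ vanishes on metrics for all $\chi\in C^\infty_0(B)$. By
Lemma \ref{L:twist}, all $3$--forms are invisible.

\smallskip\noindent\emph{Step 1: the second derivative.}
Let $V$ be invisible and let $A$ be a constant $3$--form. By Lemma
\ref{L:twist} again, $\p_{\phi A}\p_{\chi V}F$ vanishes at every $D_a$.
Taking $\phi$ and $\chi$ with disjoint supports in \eqref{E:var}, we get
\[
\Re\,\tr\,V\Theta\oint G_z(x,y)\,A\,G_z(y,x)=0\qquad(x\ne y).
\]
Let $G$ and $\Pi$ now refer to $D_a$. The operator
$G_z-G=G_z\Pi-zG_zEG$ has a smooth kernel on $B\times B$, because $E$ is
either smoothing or zero on $B$. Substitute $G_z=G+(G_z-G)$ above and
note that $\oint GAG=0$. With
\[
H_A(x,y)=G(x,y)\,A\,T(y,x)+T(x,y)\,A\,G(y,x),
\]
we conclude that
\begin{equation}\label{E:smooth}
\tr VH_A(x,y)\ \text{ extends smoothly across }x=y.
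\end{equation}

\smallskip\noindent\emph{Step 2: $T$ vanishes on the diagonal.}
Let $y\to x$ in the direction of the $l$-th frame vector. By
\eqref{E:green}, the leading singularity in \eqref{E:smooth} is a
non-zero multiple of $|\xi|^{1-m}$ times
\[
\tr\big(T(x,x)\,(A\,e_l\,V-V\,e_l\,A)\big),
\]
so this trace is zero. Take $A$, $e_l$ and $V$ to be monomials in
disjoint sets of generators. They are odd and hence anticommute, so the
expression in the inner parentheses is $2Ae_lV$. Thus invisibility
passes from degree $4j-1$ to degree $4j+3$, and every potential is
invisible. As $T(x,x)$ is itself a potential, it vanishes.

\smallskip\noindent\emph{Step 3: $T$ vanishes off the diagonal.}
Let $m\ge4$ and $P=D$. The values of $H_A$ are odd and self-adjoint, and
\eqref{E:smooth} now holds for every potential $V$. So $H_A$ itself is
smooth.

Suppose that $T\ne0$ on $B\times B$. By unique continuation, there is a
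least $k$ such that some $k$-th derivative of $T$ is non-zero at some
point $(x_0,x_0)$. All lower derivatives vanish along the diagonal.
Hence, in normal coordinates at $x_0$, the leading Taylor term of
$T(y,x)$ is $\tau(y-x)$, where $\tau\ne0$ is a homogeneous polynomial of
degree $k$. The equation $TD=0$, adjoint to $DT=0$, gives
$\sum_j(\p_j\tau)\,e_j=0$. It follows that $\tau$ is harmonic, and so is
the polynomial
\[
\sigma(\xi)=\tau(\xi)\,\xi .
\]

By \eqref{E:green}, the leading term of $H_A(x_0,x_0+\xi)$ is
$\kappa|\xi|^{-m}q(\xi)$, where
\[
q(\xi)=\tau(\xi)^*A\,\xi-\xi A\,\tau(\xi).
\]
Since $H_A$ is smooth, this term is a polynomial, possibly zero. So the
square of each component of $q$ is divisible by $\sum\xi_j^2$, and $q$
vanishes on the cone $\sum\xi_j^2=0$ in $\C^m$. On this cone $\xi^2=0$,
and multiplying $q$ by $\xi$ on the right gives
\[
\xi A\,\sigma(\xi)=0\qquad\text{for all $3$--forms }A.
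\]
Up to scale, a point of the cone is $\xi=e_1+ie_2$ in a suitable
orthonormal basis. The choices $A=e_1e_2e_3$ and $A=e_1e_3e_4$ give
$\xi A=-ie_3\,\xi$ and $\xi A=e_3e_4\,\xi e_1$. Therefore
$\xi\sigma=0$ and $\xi e_1\sigma=0$, whence
\[
-2\sigma=(e_1\xi+\xi e_1)\,\sigma=0
\]
on the cone. Thus $\sigma$ is divisible by the irreducible polynomial
$\sum\xi_j^2$. A harmonic polynomial with this property is zero. So
$\tau=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}
Since the index is zero, $\ker D$ has an admissible involution $E$. If
$m=3$, we choose for $E$ multiplication by the volume element
$e_1e_2e_3$. We are in case (I). Let $\Gamma$ be centered at $0$. The
total multiplicity of the roots inside $\Gamma$ is $\dim\ker D$, and
$T=E$ at $P=D$.

For $\psi\in\ker D_a$ we have $G_zE\psi=\psi/z$. So $0$ is a root of
$D_a$ of multiplicity at least $\dim\ker D_a\ge\dim\ker D$. There is no
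room for other roots inside $\Gamma$, and $F$ vanishes on metrics.

Now apply Proposition \ref{P:rigid}. If $m=3$, it gives $\Pi(x,x)=0$ on
$B$. If $m\ge4$, it gives $E(x,y)=0$ on $B\times B$. By unique
continuation, the restrictions to $B$ of a basis of $\ker D$ are
linearly independent. Either conclusion therefore forces $\ker D=0$.
\qed

\section{Proof of Theorem \ref{T2}}\label{S:proof}
With spinor bundles identified as in \cite{BG}, the operator
$D^c:L^2_1\to L^2$ depends continuously on $c$ and on $g$ in the
$C^1$--topology. Only $c\in[0,1]$ matters, so $\RR$ is open.

\subsection{The invariant $\alpha$ and long necks}
The class of $f$ in $H^1(X;\Z)$ is primitive, so it is dual to a
connected hypersurface $Y$ \cite{MP}. The complement of $Y$ is
connected, and after a homotopy $Y$ is a regular fiber of $f$. Under the
standard splitting,
\[
\alpha(X)=(\alpha_n(X),\,\alpha_{n-1}(Y))\in KO_n\oplus KO_{n-1}=KO_n(S^1).
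\]

Both implications will follow by stretching a neck around $Y$ and
applying a familiar localization estimate. In the next lemma, $P$ and
$P_L$ are Dirac operators plus bounded self-adjoint bundle maps, on
complete manifolds $N$ and $N_L$.

\begin{lemma}\label{L:neck}
Let $P$ be Fredholm. Suppose that each $N_L$ carries functions with
$\chi_1^2+\chi_2^2=1$ and $|d\chi_i|=O(1/L)$, such that
\begin{itemize}
\item[(a)] near $\supp\chi_1$, the operator $P_L$ is unitarily identified
with $P$ over an open subset of $N$, and $\chi_1\to1$ pointwise on $N$;
\item[(b)] $\|P_L(\chi_2\psi)\|\ge\delta\|\chi_2\psi\|$ for all $\psi$,
with $\delta>0$ independent of $L$.
\end{itemize}
Then, for large $L$, the operator $P_L$ is Fredholm and
$\dim\ker P_L\le\dim\ker P$. If the operators are admissible and the
identification respects the graded module structure, their indices
agree.
\end{lemma}

\begin{proof}
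Decrease $\delta$ so that $\|P\phi\|\ge\delta\|\phi\|$ for
$\phi\perp\ker P$. Since $\sum\chi_i\,d\chi_i=0$, we have
\[
\|P_L\psi\|^2=\|P(\chi_1\psi)\|^2+\|P_L(\chi_2\psi)\|^2-O(L^{-2})\|\psi\|^2 .
\]
Let $K_L$ be the spectral subspace of $P_L$ for $[-\delta/2,\delta/2]$.
For large $L$, this identity shows that the map $K_L\to\ker P$ sending
$\psi$ to the projection of $\chi_1\psi$ is injective. On the other
hand, $\|\chi_1\phi\|\to\|\phi\|$ and $\|P_L(\chi_1\phi)\|\to0$ for
$\phi\in\ker P$. Hence $\dim K_L\ge\dim\ker P$, and the map is an
isomorphism. In the admissible case it is an isomorphism of graded
modules.
\end{proof}

\subsection{The condition $\alpha(X)=0$ is necessary}\label{S:nec}
Let $g\in\RR$. Then $D^0$ is invertible, so $\alpha_n(X)=0$. It remains
to treat $Y$.

Let $\varepsilon$ be the grading of $S$, and put
$Q\psi=\varepsilon(\psi)\,e_n$. This is a parallel involution which
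anticommutes with $D$ and is admissible for $\Cl_{n-1}$. A lift of $Y$
cuts $\tilde X$ into two halves. Let $\mu$ be a smooth function equal to
$-1$ on one half and $+1$ on the other, outside a collar of $Y$.

For $0<s\le1$, the operator $D+s\mu Q$ is Fredholm, because its square
is $D^2+s^2$ outside a compact set. For small $s$ it is invertible, by
Lemma \ref{L:taubes}. So $D+\mu Q$ has index zero in $KO_{n-1}$, and
this persists under compactly supported changes of the metric.

Make such a change to insert a product neck $[-L,L]\times Y$, on which
$\mu=\mu(t)$ is a fixed function equal to $\pm1$ for $\pm t\ge1$. Apply
Lemma \ref{L:neck} with $\chi_1$ supported in the neck and equal to $1$
on its middle half. It shows that $P=D+\mu Q$ on $\R\times Y$ has index
zero. There $S=S_Y\oplus S_Ye_n$, and on these two summands
\[
P^2=D_Y^2+(\p_t+\mu)^*(\p_t+\mu)\quad\text{and}\quad
P^2=D_Y^2+(\p_t-\mu)^*(\p_t-\mu),
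\]
respectively. Consequently $\ker P=e^{-\int\mu}\cdot\ker D_Y$ as a graded
module, and $\alpha_{n-1}(Y)=0$.

\subsection{The condition $\alpha(X)=0$ is sufficient}
Choose a metric on $Y$ which minimizes $\dim\ker D_Y$. Since
$\dim Y\ge3$ and $\alpha_{n-1}(Y)=0$, Theorem \ref{T:main} shows that
$D_Y$ is invertible. Then so is the Dirac operator of $\R\times Y$.

Cut $X$ along $Y$ and attach two half-infinite cylinders to obtain a
connected manifold $W$. Consider the metrics on $W$ which agree with the
product metric outside a compact set. Their Dirac operators $D_W$ are
Fredholm. Choose one which minimizes $\dim\ker D_W$.

Truncating both ends at length $L$ and gluing them together gives a
metric $g_L$ on $X$. Take $\chi_2$ supported in the product neck and
equal to $1$ near the seam. By Lemma \ref{L:neck}, the index of $D_W$ is
$\alpha_n(X)=0$. So $\ker D_W=0$ by Theorem \ref{T:main}.

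Finally, $df$ is exact near each of $\supp\chi_1$ and $\supp\chi_2$, so
$D^c$ is unitarily conjugate to $D$ on each of these sets. Lemma
\ref{L:neck} therefore applies to $P_L=D^{c_L}(X,g_L)$ for any choice of
real numbers $c_L$, and gives $\ker P_L=0$ for large $L$. This means
that $g_L\in\RR$ for all large $L$.

\subsection{Density in even dimensions}
Let $n$ be even, let $\alpha(X)=0$, and let $\mathcal U$ be a non-empty
$C^\infty$--open set of metrics. The operators $D^0$ and $D^{1/2}$ are
unitarily equivalent to the Dirac operators of two spin structures on
$X$. Both have index zero, since $\RR$ is non-empty. Applying Theorem
\ref{T:main} twice, we shrink $\mathcal U$ so that both are invertible
throughout $\mathcal U$.

Arrange by a homotopy that $f=0$ on a ball $B$. We are in case (II) of
Section \ref{S:roots} with $\eta=df$, so that $D+zE=D^z$. Choose
$g\in\mathcal U$ which minimizes the total multiplicity of the roots in
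the interval $(0,1)$. We claim that $g\in\RR$.

Suppose instead that $c\in(0,1)$ is a root; note that $c\ne1/2$. Let
$\Gamma$ be a small circle about $c$ enclosing no other root. For a
nearby metric, the real roots lie in small discs about those of $g$, and
the total multiplicity in each disc is unchanged. By minimality, all
roots in these discs are real. The weights in $F$ are imaginary, so $F$
vanishes on metrics. Proposition \ref{P:rigid} gives $T=0$ on
$B\times B$.

To reach a contradiction, fix $y\in B$ and consider
\[
\psi(x)=\Theta\oint e^{iz\tilde f(x)}\,G_z(x,y),\qquad x\in\tilde X .
\]
Applying $D$ to the integrand gives a distribution holomorphic in $z$,
so $D\psi=0$. Let $B_j$ be the lift of $B$ on which $\tilde f=2\pi j$.
On $B_0$ we have $\Re\psi=T(\,\cdot\,,y)=0$. Hence $\Re\psi=0$ on all of
$\tilde X$, by unique continuation.

Let $C\ne0$ be the leading Laurent coefficient of $G_z$ at $c$. At the
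point of $B_j$ over $x\in B$, we have $\psi=e^{2\pi ijc}p(j)$, where $p$
is a polynomial whose top coefficient is a non-zero multiple of
$\Theta C(x,y)$. Thus
\[
e^{2\pi ijc}\,p(j)+e^{-2\pi ijc}\,\overline{p(j)}=0\qquad
\text{for all }j\in\Z .
\]
Since $2c\notin\Z$, this forces $p=0$. So $C$ vanishes on $B\times B$.
But $D^cC=0=CD^c$, and unique continuation in each variable gives $C=0$.
This contradiction completes the proof of Theorem \ref{T2}. \qed

\section{Failure of density in odd dimensions}
We now prove Theorem \ref{T3}. Let $n=2k+1\ge5$, and let $Y$ be a flat
$2k$--torus with the spin structure of trivial holonomy. Take the flat
manifold
\[
X=(\R\times Y)\big/\,(t,y)\sim(t+2\pi,-y),\qquad f(t,y)=t .
\]
We give $X$ a spin structure by lifting $-1\in SO(2k)$ to
$h=e_1\cdots e_{2k}$. The vector $e_n$ corresponds to $\p_t$.

Harmonic spinors on closed flat manifolds are parallel. The kernel of
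the Clifford linear operator on $Y$ is thus $\Cl_{2k}$, on which left
multiplication by $e_1e_2e_3$ is an admissible involution. The kernel on
$X$ is $\{\psi\in\Cl_n: h\psi=\psi\}$. Left multiplication by
$e_1e_2e_n$ commutes with $h$ and is an admissible involution of this
kernel. Hence $\alpha(X)=0$.

Now use the irreducible complex spinor module. It splits into the
eigenspaces $\Sigma^\pm$ of $ie_n$, each of dimension $2^{k-1}$. The
element $h$ acts on them by opposite scalars, since $he_n$ acts as a
scalar. So there is a real number $\nu$ such that the spinors on $X$
which are constant along $Y$ are spanned by
\[
e^{ijt}\,\Sigma^+\quad(j\in\nu+\Z)\qquad\text{and}\qquad
e^{ijt}\,\Sigma^-\quad(j\in\nu+\tfrac12+\Z).
\]
On these, $D^c$ has eigenvalues $j+c$ and $-(j+c)$, respectively. On
their orthogonal complement, $(D^c)^2\ge D_Y^2$ has a positive lower
bound.

It follows that the path $D^c$, for $|c+\nu|\le1/4$, has invertible
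endpoints and spectral flow $2^{k-1}$. Both properties survive any
$C^1$--small change of the metric. Every metric near the flat one
therefore has $\ker D^c\ne0$ for some real $c$. \qed

\smallskip
The torus $Y$ is a spin boundary, because $T^4$ is, so there are
manifolds $M$ with one end modeled on this $\tilde X$. By Lemma
\ref{L:taubes}, the operator $D(M,g)$ fails to be Fredholm for an open
set of metrics $g$, although $\alpha(X)=0$.

\end{document}
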